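\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Kol}{d_{\mathrm{Kol}}}
\newcommand{\dC}{d_{\mathcal{C}_2}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Dimension-free Fourth Moment Theorems]{Dimension-free and optimal Fourth Moment Theorems on Wigner space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the total variation and quadratic Wasserstein distances between a normalized self-adjoint Wigner integral $F$ and the semicircular law are at most an absolute constant times $\sqrt{\varphi(F^4)-2}$. The order of the integral is arbitrary, its kernel need only be mirror-symmetric, and the exponent is optimal. This answers a question of Bourguin and Campese and improves a theorem of C\'ebron. The proof uses a sum rule of Killip--Simon type for several free variables. For each fixed order we also find the exact rate of convergence, with its leading constant. The results are applied to the free Breuer--Major theorem.
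\end{abstract}
\maketitle

\section{Introduction}

Let $F=I_n(f)$ be a self-adjoint Wigner integral of order $n\ge2$ and variance one in a tracial $W^*$-probability space $(\mathscr A,\varphi)$, and let $S$ be standard semicircular. The third and fourth free cumulants of $F$ are $\kappa_3=\varphi(F^3)$ and $\kappa_4=\varphi(F^4)-2$. Kemp, Nourdin, Peccati and Speicher \cite{KNPS} proved that, for fixed $n$, a sequence of such integrals converges in law to $S$ exactly when $\kappa_4\to0$, and they gave a rate for $n=2$. Bourguin and Campese \cite{BC} obtained
\[
\dC(F,S)\le\tfrac12\sqrt{C_n\kappa_4}
\]
for all $n$, provided that $f$ is fully symmetric (notation is explained in Section~\ref{prelim}). Their constant grows with $n$, and they asked whether there is a dimension-free bound, that is, one independent of $n$. On Wiener space, Nourdin and Peccati \cite{NP09} have such a bound, even in total variation. The best general result known to us is due to C\'ebron \cite{Ceb}:
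\[
W_2(F,S)\le n^{3/4}\kappa_4^{1/4},
\]
with the improvement $W_2(F,S)\le\sqrt{n\kappa_4}$ for fully symmetric kernels. Our main result removes the symmetry assumption, the loss in the exponent and the dependence on $n$ together, and it holds in total variation (see Theorem~\ref{main}).

\begin{theorem*}
There is an absolute constant $C$ such that every self-adjoint Wigner integral $F$ of variance one satisfies
\[
\TV(F,S)+W_2(F,S)\le C\sqrt{\varphi(F^4)-2}.
\]
\end{theorem*}

In particular, $\kappa_4\to0$ forces semicircular convergence even when the order varies along the sequence. The exponent $1/2$ cannot be increased, and $W_2$ cannot be replaced by $W_p$ for any $p>2$ (see Remark~\ref{sharp}). For fixed $n$, we go on to determine the exact rate (see Theorem~\ref{exact} and Corollary~\ref{twosided}).

\begin{theorem*}
Each of the distances $\TV$, $\Kol$, $\dC$ and $W_p$, $1\le p\le\infty$, between $F$ and $S$ lies between two positive multiples of $|\kappa_3|+\kappa_4$, with constants depending only on $n$. Moreover, as $n^3\kappa_4\to0$,
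\[
W_2(F,S)\sim\sqrt{\frac{\kappa_3^2}{9}+\frac{\kappa_4^2}{16}},\qquad
\TV(F,S)\sim\frac1{2\pi}\int_0^\pi|\kappa_3\cos3\vartheta+\kappa_4\cos4\vartheta|\,d\vartheta .
\]
\end{theorem*}

The first assertion is the free counterpart of the optimal Fourth Moment Theorem of \cite{NP15}.

The proof in \cite{BC} rests on an $L^2$ estimate for the squared free gradient of $F$. An example of Speicher, given there, shows that this estimate fails for mirror-symmetric kernels. We prove instead a lower bound for the squared gradient in product states (Theorem~\ref{gradient}), and a commutator identity turns it into an upper bound for the density of $F$. The lower bound comes from a multivariable form of one inequality in the Killip--Simon sum rule \cite{KS}. We derive it by the large deviation method of Gamboa, Nagel and Rouault \cite{GNR}, which Austin \cite{Aus} has developed for Haar unitaries and free groups.

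Compressing the free gradient from both sides to study the regularity of a law is an idea found in \cite{CS,Mai}. Our passage from free cumulants to densities follows the approach to superconvergence of Bercovici and Voiculescu \cite{BV}, and Edgeworth expansions for sums of free variables are due to Chistyakov and G\"otze \cite{CG}. For extensions of C\'ebron's method to vectors and to sums of two integrals, with constants depending on the orders, see \cite{Diez,CL}.

Section~\ref{prelim} fixes the notation. Section~\ref{results} contains the sum rule, the dimension-free bounds and the exact rates. Section~\ref{BM} treats the free Breuer--Major theorem.

\section{Preliminaries}\label{prelim}

The constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, are absolute. Inner products are linear in the first argument, and $\norm X_2^2=\varphi(X^*X)$.

\subsection{Laws and distances}
The law $\sigma$ of $S$ has density $\gamma(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Its orthonormal polynomials are given by $U_m(2\cos\vartheta)=\sin((m+1)\vartheta)/\sin\vartheta$. We write $\mu$ for the law of $F$. The distances $\TV(F,S)$ and $\Kol(F,S)$ are the suprema of $|\mu(A)-\sigma(A)|$ over Borel sets and over half-lines, and $W_p(F,S)$ is the $L^p(0,1)$ distance between the quantile functions. The distance used in \cite{KNPS,BC} can be written as
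\[
\dC(F,S)=\sup_{t\ne0}t^{-2}\,|\varphi(e^{itF})-\varphi(e^{itS})| .
\]

We need the classical and relative Fatou theorems (see \cite{Doob} for the latter). For $\mu$-almost every $x$, the Poisson integral of $\mu$ at $x+iy$ has a limit $g(x)\in(0,\infty]$ as $y\downarrow0$. This limit is the density on the absolutely continuous part of $\mu$, and is infinite on the singular part. Hence
\begin{equation}\label{tvformula}
\TV(F,S)=\int(1-\gamma/g)_+\,d\mu .
\end{equation}
If $e\in L^1(\mu)$, the ratio of the Poisson integrals of $e\mu$ and $\mu$ at $x+iy$ tends to $e(x)$ for $\mu$-almost every $x$.

\subsection{Wigner integrals and free gradient operator}
The following facts are from \cite{BS}; see also \cite{KNPS}. Let $\mathcal F=\mathbb C\Omega\oplus\bigoplus_{j\ge1}L^2(\R_+^j)$. We write $\xi_j$ for the component of degree $j$ of $\xi\in\mathcal F$, and $N$ for the number operator, which multiplies $\xi_j$ by $j$. If $\overleftarrow s$ denotes the tuple $s$ in reverse order, adjoints and contractions of kernels are
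\[
\xi^*(s)=\overline{\xi(\overleftarrow s)},\qquad
(\xi\cont k\zeta)(t,t')=\int_{\R_+^k}\xi(t,s)\zeta(\overleftarrow s,t')\,ds .
\]
A contraction is zero if one of the kernels has degree less than $k$. For $\xi\in L^2(\R_+^j)$, the Wigner integral acts on $\mathcal F$ by the product formula
\[
I_j(\xi)\zeta=\sum_{k=0}^j\xi\cont k\zeta .
\]
One has $I_j(\xi)^*=I_j(\xi^*)$, $\norm{I_j(\xi)}\le(j+1)\norm\xi$ and $\varphi(X)=\ip{X\Omega,\Omega}$. Fix a real orthonormal basis $(h_i)$ of $L^2(\R_+)$. The $s_i=I_1(h_i)$ are free standard semicircular variables, and the unital $C^*$-algebra $\mathcal S$ they generate contains all Wigner integrals. The integral $I_k(h_{i_1}\otimes\dots\otimes h_{i_k})$ equals $s_{i_1}\cdots s_{i_k}$ plus a polynomial of lower degree.

The free gradient is given by
\[
\nabla_tI_j(\xi)=\sum_{a+b=j-1}I_a\otimes I_b\big(\xi(\cdot,t,\cdot)\big),
\]
with $t$ in position $a+1$. On finite sums of Wigner integrals it is a derivation for the actions $A\cdot(X\otimes Y)\cdot B=AX\otimes YB$, and $\int\norm{\nabla_tX}_2^2\,dt=\norm{N^{1/2}X\Omega}^2$.

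From now on, $F=I_n(f)$ with $n\ge2$, $f=f^*$ and $\norm f=1$. Put
\[
r=\sum_{k=1}^{n-1}f\cont kf,\qquad \eps=\sqrt{\kappa_4},\qquad\beta=(n^3\kappa_4)^{1/4}.
\]
Since $F^2\Omega=f\otimes f+r+\Omega$, we have $\eps=\norm r$ and $\kappa_3=\ip{r,f}$. In particular $|\kappa_3|\le\eps$.

Write $F_k\xi=f\cont k\xi$, so that $F=\sum_{k=0}^nF_k$, $F_k^*=F_{n-k}$ and $F_0$ is an isometry. The operator $F_k$ applies a Hilbert--Schmidt operator $M$ to the first $k$ variables, and the kernel of $MM^*$ is $f\cont kf$ up to a reordering of the variables. With H\"older's inequality, this gives
\begin{equation}\label{Fk}
\norm{F_k}^2\le\norm{f\cont kf},\qquad\sum_{k=1}^{n-1}\norm{F_k}\le\beta .
\end{equation}
Let $\rho_b$ be the positive operator of trace one on $L^2(\R_+^b)$ defined by $\Tr(\rho_bA)=\ip{(1\otimes A)f,f}$, where $A$ acts on the last $b$ variables. Its kernel is $f\cont{n-b}f$ up to a reordering. Thus $\eps>0$ and
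\begin{equation}\label{rho}
\sum_{b=1}^{n-1}\norm{\rho_b}_\HS^2=\eps^2 .
\end{equation}
Finally, set
\begin{equation}\label{Theta}
\Theta=\frac1n\sum_{b=0}^{n-1}\int_{\R_+^{n-b}}I_b(f(s,\cdot))^*I_b(f(s,\cdot))\,ds
=1+\sum_{k=1}^{n-1}\frac kn\,I_{2n-2k}(f\cont kf).
\end{equation}
The second equality follows from the product formula and mirror symmetry. It shows that $\varphi(\Theta)=1$ and $\norm{\Theta-1}_2\le\eps$.

\section{Main results}\label{results}

\subsection{A sum rule and a lower bound for the gradient}
Let $\mathfrak H$ be the span of $h_1,\dots,h_d$, and let $\mathcal P_k$ be the space of polynomials of degree at most $k$ in $s_1,\dots,s_d$, with $\mathcal P_{-1}=0$. Given a polynomial $q$ in these variables with $\norm q_2=1$, put $\varrho=\frac12(1+qq^*)$ and
\[
\norm X_{(q)}^2=\varphi(X^*X\varrho)=\tfrac12\big(\norm X_2^2+\norm{Xq}_2^2\big).
\]
Define the positive operator $\Delta_k$ on $\mathfrak H^{\otimes k}$ by
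\[
\ip{\Delta_k\xi,\xi}=\min_{P\in\mathcal P_{k-1}}\norm{I_k(\xi)-P}_{(q)}^2 .
\]
Then $\Delta_0=1$ and $\Delta_k\ge\frac12$. The operators
\[
A_k=(1\otimes\Delta_{k-1})^{-1/2}\Delta_k(1\otimes\Delta_{k-1})^{-1/2}
\]
play the role of squared off-diagonal Jacobi coefficients.

\begin{lemma}\label{sumrule}
One has $\sum_{k\ge1}\Tr(A_k-1-\log A_k)\le\log2$.
\end{lemma}

\begin{proof}
Fix $m$ and let $\Sigma$ be the sum of the first $m$ terms. For large $D$, let $X=(X_1,\dots,X_d)$ be independent $D\times D$ GUE matrices with entries of variance $1/D$. Given $X$, let $v\in\mathbb C^D$ be a centered complex Gaussian vector, with covariance $1/D$ under a law $\mathbb P$ and $\varrho(X)/D$ under a law $\mathbb Q$. By Voiculescu's theorem \cite[Theorem 5.4.2]{AGZ}, $D^{-1}\Tr P(X)\to\varphi(P)$ in probability and in expectation for every polynomial $P$. As $\varphi(\varrho)=1$ and $\varrho(X)\ge\frac12$, the relative entropy satisfies
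\begin{equation}\label{entropy}
\operatorname{Ent}(\mathbb Q\,|\,\mathbb P)=\mathbb E\Tr\big(\varrho(X)-1-\log\varrho(X)\big)\le D(\log2+o(1)).
\end{equation}

Let $\mathcal K_k$ be the span of the vectors $P(X)v$ with $\deg P\le k$, and let $\mathcal G_k$ be the $\sigma$-field they generate. Let $T_k\colon\mathfrak H^{\otimes k}\to\mathbb C^D$ send $h_{i_1}\otimes\dots\otimes h_{i_k}$ to the projection of $X_{i_1}\cdots X_{i_k}v$ onto $\mathcal K_{k-1}^\perp$. Put $\Delta_k^D=T_k^*T_k$, and form $A_k^D$ from these operators as above. Under $\mathbb Q$ and given $X$, the variable $\ip{P(X)v,v}$ has mean $D^{-1}\Tr(P\varrho)(X)$ and variance $D^{-2}\Tr(P\varrho P^*\varrho)(X)$. It therefore tends to $\varphi(P\varrho)$ in probability. The limiting Gram matrices of monomials are invertible, so $A_k^D\to A_k$ in $\mathbb Q$-probability.

Under $\mathbb P$, we claim that, given $\mathcal G_{k-1}$, the compressions of the $X_i$ to $\mathcal K_{k-2}^\perp$ are independent GUE matrices with entries of variance $1/D$. This is clear for $k=1$. Assume it for $k$, and write $\mathcal K_{k-2}^\perp=\mathcal L\oplus\mathcal K_{k-1}^\perp$. Passing to $\mathcal G_k$ reveals the blocks $\mathcal L\to\mathcal L$ and $\mathcal L\to\mathcal K_{k-1}^\perp$ of each $X_i$, the block $\mathcal L\to\mathcal K_{k-2}$ being already known by self-adjointness. These blocks are independent of the compressions to $\mathcal K_{k-1}^\perp$, which proves the claim for $k+1$.

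Identify $\mathfrak H^{\otimes(k-1)}$ with $\mathcal L$ by the $\mathcal G_{k-1}$-measurable unitary $T_{k-1}(\Delta_{k-1}^D)^{-1/2}$. The $d$ blocks $\mathcal L\to\mathcal K_{k-1}^\perp$ then form a matrix $Y_k$ with $d^k$ columns and $D_k=D-\sum_{j<k}d^j$ rows. Given $\mathcal G_{k-1}$, its entries are independent complex Gaussians of variance $1/D$. Since $T_k(h_i\otimes\xi)$ is the projection of $X_iT_{k-1}\xi$ onto $\mathcal K_{k-1}^\perp$, we have $A_k^D=Y_k^*Y_k$. This also shows inductively that $\Delta_k^D$ is almost surely invertible. Successive conditioning gives
\[
\mathbb E_{\mathbb P}\exp\Big(D\sum_{k\le m}\Tr\big((1-A_k^{-1})A_k^D\big)\Big)=\prod_{k\le m}(\det A_k)^{D_k}.
\]
For $\eta>0$, let $E_D$ be the event that $\sum_{k\le m}\Tr((1-A_k^{-1})A_k^D)\ge\sum_{k\le m}\Tr(A_k-1)-\eta$. Then $\mathbb Q(E_D)\to1$, while Markov's inequality gives $\mathbb P(E_D)\le e^{-D(\Sigma-\eta+o(1))}$. The entropy inequality
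\[
-\mathbb Q(E_D)\log\mathbb P(E_D)\le\operatorname{Ent}(\mathbb Q\,|\,\mathbb P)+\log2
\]
and \eqref{entropy} yield $\Sigma-\eta\le\log2$. Let $\eta\to0$ and $m\to\infty$.
\end{proof}

For $q,q'\in\mathcal S$, define
\[
\mathcal E(q,q')=\frac1n\int_{\R_+}\norm{q^*\cdot\nabla_tF\cdot q'}_2^2\,dt,
\qquad\Lambda=\Theta-1+48\eps .
\]
Note that $\norm\Lambda_2\le49\eps$.

\begin{theorem}\label{gradient}
The operator $\Lambda$ is nonnegative, and for all $q,q'\in\mathcal S$ with $\norm q_2=\norm{q'}_2=1$,
\begin{equation}\label{lower}
\mathcal E(q,q')\ge1-\varphi(q^*\Lambda q)-\varphi(q'^*\Lambda q').
\end{equation}
\end{theorem}

\begin{proof}
Both sides are continuous in $f\in L^2(\R_+^n)$, and in $q,q'$ for the operator norm. Projection onto $\mathfrak H^{\otimes n}$ preserves mirror symmetry. So we may assume that $f\in\mathfrak H^{\otimes n}$ and that $q,q'$ are polynomials in $s_1,\dots,s_d$. Let $\Delta_k,A_k$ be associated with $q$, and $\Delta_k'$ with $q'$.

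By Lemma~\ref{sumrule}, every eigenvalue $\alpha$ of an $A_k$ satisfies $\alpha-1-\log\alpha\le\log2$, so $\alpha\ge\frac15$. For $\frac15\le\alpha\le1$ one has $(\alpha^{-1}-1)^2\le25(1-\alpha)^2\le50(\alpha-1-\log\alpha)$. Hence
\[
\sum_k\norm{(A_k^{-1}-1)_+}_\HS^2\le50\log2<36 .
\]
With $L=(1\otimes\Delta_{k-1})^{-1/2}$, whose norm is at most $\sqrt2$,
\begin{align*}
\Tr(\rho_k\Delta_k^{-1})-\Tr(\rho_{k-1}\Delta_{k-1}^{-1})
&=\Tr\big(L\rho_kL(A_k^{-1}-1)\big)\\
&\le2\norm{\rho_k}_\HS\norm{(A_k^{-1}-1)_+}_\HS .
\end{align*}
Summing over $k$ and using Cauchy--Schwarz and \eqref{rho}, we get
\begin{equation}\label{inverse}
\Tr(\rho_b\Delta_b^{-1})\le1+12\eps,\qquad0\le b\le n-1 .
\end{equation}
The same holds for $\Delta_b'$.

View $\nabla F$ as an element of $\mathcal P_{n-1}\otimes\mathfrak H\otimes\mathcal P_{n-1}$. Give the first factor the Hilbert norm $X\mapsto\norm{X^*}_{(q)}$ and the last factor the norm $\norm\cdot_{(q')}$. The squared norm of $\nabla F$ is then
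\begin{equation}\label{four}
\frac n4\big(\mathcal E(q,q')+\mathcal E(q,1)+\mathcal E(1,q')+1\big).
\end{equation}
For $a+b=n-1$, project onto $(\mathcal P_a\ominus\mathcal P_{a-1})\otimes\mathfrak H\otimes(\mathcal P_b\ominus\mathcal P_{b-1})$, with complements taken for these norms. The $n$ subspaces are mutually orthogonal. Only the term of bidegree $(a,b)$ in $\nabla F$ survives, because every other term has smaller degree in one of its legs. So the projection has squared norm $\ip{(\tilde\Delta_a\otimes1\otimes\Delta'_b)f,f}$, where $\tilde\Delta_a\xi=(\Delta_a\xi^*)^*$.

Apply the inequality $xy\ge3-x^{-1}-y^{-1}$, valid for $x,y>0$, to the commuting operators $\tilde\Delta_a$ and $\Delta_b'$. Since $f=f^*$, we obtain
\[
\ip{(\tilde\Delta_a\otimes1\otimes\Delta'_b)f,f}\ge3-\Tr(\rho_a\Delta_a^{-1})-\Tr(\rho_b\Delta_b'^{-1})\ge1-24\eps .
\]
Thus \eqref{four} is at least $n(1-24\eps)$. The Wigner isometry in one leg, mirror symmetry and \eqref{Theta} give $\mathcal E(1,q)=\mathcal E(q,1)=\varphi(q^*\Theta q)$, and \eqref{lower} follows. For $q'=1$, it reads $2\varphi(q^*\Lambda q)\ge0$. Hence $\Lambda\ge0$.
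\end{proof}

\subsection{Quantitative Fourth Moment Theorems}
Two more lemmas are needed. The first relates $\mathcal E$ to the Poisson integral of $\mu$.

\begin{lemma}\label{commutator}
Let $z=x+iy$ with $y>0$, and put $R=(z-F)^{-1}$ and $q=R/\norm R_2$. Then
\[
\big(y\norm R_2^2\,\mathcal E(q,q)\big)^2+\tfrac14\varphi(q^*Fq)^2\le\varphi(q^*\Theta q).
\]
\end{lemma}

\begin{proof}
Put $Z_b=\sum_{k\le b}F_k$ and $Z=\frac1n\sum_{b=0}^{n-1}Z_b=\sum_k(1-\frac kn)F_k$. For $s\in\R_+^{n-b}$ we have $(Z_b\xi)(s,\cdot)=I_b(f(s,\cdot))\xi$. By convexity and \eqref{Theta}, $Z^*Z\le\Theta$. Also $Z+Z^*=F$. As $F_k$ changes the degree by $n-2k$, we have $NF-FN=n(Z-Z^*)$ on vectors of finite degree. For such vectors,
\begin{equation}\label{virial}
\operatorname{Im}\ip{N^{1/2}F\xi,N^{1/2}\xi}=n\operatorname{Im}\ip{Z\xi,\xi}.
\end{equation}

Choose polynomials $P_j$ converging to $(z-\cdot)^{-1}$ in $C^1[-n-1,n+1]$. Their divided differences converge uniformly, so the derivation rule gives $\nabla P_j(F)\to R\cdot\nabla F\cdot R$ in $L^2$. Consequently $P_j(F)\Omega$ converges to $u=R\Omega$ in the graph norm of $N^{1/2}$, and in the same way $FP_j(F)\Omega$ converges to $Fu$. Since $R$ is normal, $\norm{N^{1/2}u}^2=n\norm R_2^4\,\mathcal E(q,q)$. Identity \eqref{virial} extends to $\xi=u$, and its left side is $y\norm{N^{1/2}u}^2$ because $Fu=zu-\Omega$. Therefore
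\[
\ip{Zq\Omega,q\Omega}=\tfrac12\varphi(q^*Fq)+iy\norm R_2^2\,\mathcal E(q,q).
\]
The squared modulus of this number is at most $\norm{Zq\Omega}^2\le\varphi(q^*\Theta q)$.
\end{proof}

The second lemma says that the tensor powers of $f$ nearly satisfy the Chebyshev recurrence. Let $V\colon L^2(\sigma)\to\mathcal F$ be the isometry with $VU_m=f^{\otimes m}$, and let $J$ be multiplication by $x$ on $L^2(\sigma)$.

\begin{lemma}\label{intertwine}
The operator $E=FV-VJ$ has norm at most $\sqrt2\,\eps$. If $z\notin\R$ and $k_z(x)=(z-x)^{-1}$, then
\begin{equation}\label{resolvent}
\norm{k_z(F)\Omega-Vk_z}\le\sqrt2\,\eps\,|\operatorname{Im}z|^{-1}\norm{k_z}_{L^2(\sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
The product formula gives $EU_0=0$ and $EU_m=r\otimes f^{\otimes(m-1)}$ for $m\ge1$. This vector has norm $\eps$, and its degrees lie strictly between $(m-1)n$ and $(m+1)n$. So the $EU_m$ with $m$ of a given parity are orthogonal, which bounds $\norm E$. For \eqref{resolvent}, use $k_z(F)V-Vk_z(J)=k_z(F)Ek_z(J)$.
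\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and $F=I_n(f)$, where $f\in L^2(\R_+^n)$ is mirror-symmetric and $\norm f=1$. Then
\[
\TV(F,S)\le10^3\sqrt{\kappa_4},\qquad W_2(F,S)\le10^4\sqrt{\kappa_4},\qquad
\dC(F,S)\le\frac\pi8|\kappa_3|+\kappa_4 .
\]
\end{theorem}

\begin{proof}
\emph{Total variation.} We may assume $\eps\le1$. Let $e(F)$ be the conditional expectation of $\Lambda$ given $F$, so that $\int he\,d\mu=\varphi(h(F)\Lambda)$ for bounded $h$. Then $e\ge0$ and $\norm e_{L^2(\mu)}\le49\eps$. Combine Theorem~\ref{gradient}, Lemma~\ref{commutator} and $\Theta\le1+\Lambda$, and let $y\downarrow0$. By the Fatou theorems, for $\mu$-almost every $x$,
\[
y\norm R_2^2\to\pi g(x),\qquad\varphi(q^*Fq)\to x,\qquad\varphi(q^*\Lambda q)\to e(x).
\]
With the convention $\infty\cdot0=0$, we obtain
\begin{equation}\label{pointwise}
\pi^2g(x)^2(1-2e(x))_+^2+\frac{x^2}4\le1+e(x).
\end{equation}
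This implies, $\mu$-almost everywhere outside $\{\pm2\}$,
\begin{equation}\label{defect}
(1-\gamma/g)_+\le\frac{10\,e}{|4-x^2|}\le\frac{5e}2\Big(\frac1{|x-2|}+\frac1{|x+2|}\Big).
\end{equation}
Indeed, put $a=1-x^2/4$. If $a<0$, then $e\ge|a|$ and \eqref{defect} holds. If $a>0$ and $e\ge\frac12$, it is trivial. In the remaining case $a=\pi^2\gamma^2$, and \eqref{pointwise} gives $\gamma/g\ge(1-2e)(1+e/a)^{-1/2}\ge1-5e/(2a)$.

Put $\eta=\eps^{2/3}$ and
\[
h(x)=\int_\eta^\infty\frac{dy}{(x-2)^2+y^2}=\int_\eta^\infty\frac{k_{2-iy}(x)-k_{2+iy}(x)}{2iy}\,dy .
\]
Then $0\le h(x)\le\pi/(2|x-2|)$, and $h(x)\ge\pi/(4|x-2|)$ when $|x-2|\ge\eta$. Since $\gamma\le1/\pi$, we have $\norm{k_z}_{L^2(\sigma)}^2\le|\operatorname{Im}z|^{-1}$. So \eqref{resolvent} gives
\[
\norm{h(F)\Omega-Vh}\le\sqrt2\,\eps\int_\eta^\infty y^{-5/2}\,dy\le1 .
\]
By \eqref{Theta}, $V^*\Lambda\Omega$ is the function $48\eps+\kappa_3x/2$, which is at most $49\eps$ on $[-2,2]$. As $\int(2-x)^{-1}d\sigma=1$,
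\[
\int he\,d\mu=\ip{h(F)\Omega,\Lambda\Omega}\le49\eps+49\eps\int h\,d\sigma\le126\eps .
\]

For $z=2+i\eta$, the bound $\gamma(x)\le\sqrt{(2-x)_+}/\pi$ gives $\norm{k_z}^2_{L^2(\sigma)}\le(2\eta)^{-1/2}$. Using \eqref{resolvent} and $\eps\le\eta$,
\[
\mu([2-\eta,2+\eta])\le2\eta^2\norm{k_z(F)\Omega}^2\le2\eta^2(1+\sqrt2)^2(2\eta)^{-1/2}\le9\eps .
\]
The same estimates hold at $-2$. Now \eqref{tvformula} and \eqref{defect} yield
\[
\TV(F,S)\le2\Big(9+\frac{10}\pi\cdot126\Big)\eps\le10^3\eps .
\]

\emph{Wasserstein distance.} Since $W_2(F,S)\le2$, we may again assume $\eps\le1$. Let $\tilde\mu$ be the image of $\mu$ under the nearest point map onto $[-2,2]$. By \eqref{pointwise}, $(|x|-2)_+\le e(x)$, so $W_2(\mu,\tilde\mu)\le49\eps$. Put $\tau=\TV(F,S)$, and let $\Phi$ be the quantile function of $\sigma$, extended by constants outside $[0,1]$. The quantile function of $\tilde\mu$ lies between $\Phi(\cdot-\tau)$ and $\Phi(\cdot+\tau)$. Hence
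\[
W_2(\tilde\mu,\sigma)^2\le2\tau^2\norm{\Phi'}_{L^2}^2=2\tau^2\int_{-2}^2\frac{dx}{\gamma(x)}=4\pi^2\tau^2 ,
\]
and the second bound follows.

\emph{The distance $\dC$.} Let $\Pi$ be the projection of $L^2(\sigma)$ onto the centered functions. The formula for $EU_m$ shows that $J':=V^*FV=J+\kappa_3\Pi$. The operator $E'=FV-VJ'=(1-VV^*)E$ satisfies $E'^*V=0$ and $\norm{E'}^2\le2\kappa_4$. Let $t>0$. Duhamel's formula gives $\norm{e^{itF}V-Ve^{itJ'}}\le t\norm{E'}$, and so
\[
\Big\Vert\Big(\frac d{dt}-iJ'\Big)V^*e^{itF}V\Big\Vert=\norm{E'^*e^{itF}V}\le2\kappa_4t .
\]
Integrating, $|\varphi(e^{itF})-\ip{e^{itJ'}1,1}|\le\kappa_4t^2$. Since $\norm{J1}=\norm{J'1}=1$, both $\norm{\Pi e^{isJ}1}$ and $\norm{\Pi e^{isJ'}1}$ are at most $\min(1,|s|)\le|s|^{1/2}$. A second use of Duhamel's formula gives
\[
|\ip{e^{itJ'}1,1}-\ip{e^{itJ}1,1}|\le|\kappa_3|\int_0^t\sqrt{s(t-s)}\,ds=\frac\pi8|\kappa_3|t^2 .\qedhere
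\]
\end{proof}

\begin{remark}
The gradient expression studied in \cite{BC} is $\Gamma=\frac1n\int\nabla_tF\sharp(\nabla_tF)^*dt$, where $(X\otimes Y)\sharp(X'\otimes Y')=XX'\otimes Y'Y$. One has $\mathcal E(q,q')=\varphi\otimes\varphi((qq^*\otimes q'q'^*)\Gamma)$. By Theorem~\ref{gradient}, the conditional expectation $\bar\Gamma(x,y)$ of $\Gamma$ given $F\otimes1$ and $1\otimes F$ is at least $1-e(x)-e(y)$. Its mean is one and $\int e\,d\mu=48\eps$, so
\[
\norm{\bar\Gamma-1}_{L^1(\mu\otimes\mu)}\le192\sqrt{\kappa_4}.
\]
In this form, the main estimate of \cite{BC} holds for all mirror-symmetric kernels, uniformly in $n$.
\end{remark}

\subsection{Exact rates of convergence}
Let $G(z)=\varphi((z-F)^{-1})$. The $R$-transform $\mathcal R(w)=\sum_{k\ge1}\kappa_{k+1}w^k$ of $F$ is defined by $\mathcal R(G(z))=z-1/G(z)$ for large $z$. We first show that the cumulants beyond the fourth are negligible.

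\begin{lemma}\label{cumulants}
If $\beta$ is smaller than an absolute constant, then $\mathcal R$ converges for $|w|\le4$, and there
\[
\mathcal R(w)=w+\kappa_3w^2+\kappa_4w^3+O(\beta\kappa_4).
\]
\end{lemma}

\begin{proof}
\emph{A quadratic equation.} Consider the bilinear map
\[
\mathcal B(\xi,\zeta)=\sum_{a+b\le n-1}(\xi_a\cont af)\cont b\zeta=\xi_0\,f\otimes\zeta+\mathcal C(\xi,\zeta),
\]
where $\mathcal C$ collects the terms with $(a,b)\ne(0,0)$. Its values have no component of degree zero. Apply $\varphi\otimes\mathrm{id}$ to $\nabla_tF^{k+1}=\sum_{i+j=k}F^i\cdot\nabla_tF\cdot F^j$. Since $(\varphi\otimes\mathrm{id})\nabla_tI_j(\xi)=I_{j-1}(\xi(t,\cdot))$, the product formula gives
\[
F^{k+1}\Omega=\varphi(F^{k+1})\Omega+\sum_{i+j=k}\mathcal B(F^i\Omega,F^j\Omega).
\]
The formal series $u=\sum_kz^{-k-1}F^k\Omega$ thus satisfies $u=G\Omega+\mathcal B(u,u)$ and $\ip{u,f}=zG-1$. Expanding $v=u/G$ in powers of $w=G(z)$, we get
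\begin{equation}\label{dyson}
v=\Omega+w\mathcal B(v,v),\qquad\mathcal R(w)=\ip{v,f}.
\end{equation}

\emph{Convergence.} Put $\theta=1/64$, and let $|\xi|_s$ be the $\ell^s$ norm of $(\theta^{j/n}\norm{\xi_j})_{j\ge0}$. The term $(\xi_a\cont af)\cont b\zeta_j$ of $\mathcal C$ has norm at most $\norm{F_b}\norm{\xi_a}\norm{\zeta_j}$ if $b\ge1$. If $b=0$, its norm is at most $\norm{F_a}\norm{\xi_a}\norm{\zeta_j}\le\beta\norm{\xi_a}\norm{\zeta_j}$. Its degree is $n-2b+j-a\ge a+j-n$. Young's convolution inequality for each $b$, together with \eqref{Fk}, gives
\begin{equation}\label{young}
|\mathcal C(\xi,\zeta)|_s\le\frac{2\beta}\theta|\xi|_{s'}|\zeta|_{s''}\qquad\text{whenever }1+\frac1s=\frac1{s'}+\frac1{s''}.
\end{equation}
The tensor product obeys the same inequality with constant one. For small $\beta$, it follows that $|\mathcal B(\xi,\zeta)|_1\le2\theta|\xi|_1|\zeta|_1$. Comparing \eqref{dyson} with the Catalan recursion, we see that the coefficient of $w^k$ in $v$ has $|\cdot|_1$ norm at most $4^k(2\theta)^k=8^{-k}$. So for $|w|\le4$ the series converges in the completion for $|\cdot|_1$, and $|v|_1\le2$.

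\emph{Expansion.} Put $\psi=\sum_{k\ge0}w^kf^{\otimes k}$, $\chi=v-\psi$ and $B=\sum_{k=1}^{n-1}F_k$. Then $|\psi|_1\le2$, $\chi_0=0$ and $\mathcal C(\psi,\cdot)=B$. The operator $B$ is self-adjoint, and $B(f\otimes\xi)=r\otimes\xi$. Equation \eqref{dyson} becomes
\[
\chi=w\,\psi\otimes\mathcal C(v,v),\qquad\mathcal C(v,v)=w\,r\otimes\psi+B\chi+\mathcal C(\chi,v).
\]
By \eqref{young}, $|\chi-w^2\psi\otimes r\otimes\psi|_2\le C\beta|\chi|_2$. As $|r|_2\le\eps$, for small $\beta$ we deduce
\begin{equation}\label{chi}
|\chi|_2=O(\eps),\qquad|\chi-w^2\psi\otimes r\otimes\psi|_2=O(\beta\eps).
\end{equation}
Moreover,
\begin{equation}\label{Rexp}
\mathcal R(w)=w+\kappa_3w^2+w\big(\ip{\chi,r}+\ip{\mathcal C(\chi,\psi),f}+\ip{\mathcal C(\chi,\chi),f}\big).
\end{equation}

If $\xi_0=0$, then $\ip{r,f\otimes\xi}=\ip{f,B(f\otimes\xi)}=\ip{f,r\otimes\xi}=\sum_{a=1}^{n-1}\ip{F_a\xi_a^*,r_{n-a}}$. Since also $r^*=r$, we obtain
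\begin{equation}\label{overlap}
|\ip{r,f\otimes\xi}|\le\beta\eps\norm\xi,\qquad|\ip{r,\xi\otimes f}|\le\beta\eps\norm\xi .
\end{equation}
On degrees below $2n$, the norms $|\cdot|_2$ and $\norm\cdot$ agree up to a factor $\theta^{-2}$. Thus \eqref{chi} and \eqref{overlap} give
\[
\ip{\chi,r}=w^2\kappa_4+w^3\ip{f\otimes r+r\otimes f,r}+O(\beta\kappa_4)=w^2\kappa_4+O(\beta\kappa_4).
\]
A term of degree $n$ in $\mathcal C(\chi,\psi)$ involves $\psi_j$ with $j=a+2b\in(0,2n)$, hence only $\psi_n=wf$. Therefore
\[
\ip{\mathcal C(\chi,\psi),f}=w\sum_{a=1}^{n-1}\ip{r,\chi_a^*\otimes f}=O(\beta\kappa_4).
\]
Finally, \eqref{young} with $s=\infty$ and $s'=s''=2$ gives $\ip{\mathcal C(\chi,\chi),f}=O(\beta\kappa_4)$. Insert these three estimates into \eqref{Rexp}.
\end{proof}

\begin{theorem}\label{exact}
Let $F$ be as in Theorem~\ref{main}. Put $\delta=|\kappa_3|+\kappa_4$ and $Q=\frac{\kappa_3}3U_2+\frac{\kappa_4}4U_3$. There is an absolute constant $\beta_0>0$ such that, if $\beta=(n^3\kappa_4)^{1/4}\le\beta_0$, the following hold up to errors $O(\beta\delta)$:
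\begin{align*}
\TV(F,S)&=\tfrac12\norm{(Q\gamma)'}_{L^1(\R)},&
\Kol(F,S)&=\norm{Q\gamma}_\infty,\\
\dC(F,S)&=\sup_{t\ne0}\Big|\frac1t\int e^{itx}Q\,d\sigma\Big|,&
W_p(F,S)&=\norm Q_{L^p(\sigma)}\quad(1\le p\le\infty).
\end{align*}
In particular, all these distances are then $\asymp\delta$.
\end{theorem}

\begin{proof}
\emph{A formula for $\mu$.} Note that $\delta=O(\beta^2)$. By Lemma~\ref{cumulants} and Cauchy's estimates, $|\kappa_{k+1}|\le C\beta\kappa_44^{-k}$ for $k\ge4$. Put $K(w)=w^{-1}+\mathcal R(w)$ and $x=2\cos\vartheta$. The number $K(\lambda e^{i\vartheta})$ is real when
\[
\lambda-\lambda^{-1}+\sum_{k\ge2}\kappa_{k+1}\lambda^kU_{k-1}(x)=0 .
\]
As polynomials in $x$, both $U_{k-1}$ and $\cos k\vartheta$ have $C^2[-2,2]$ norms that grow polynomially in $k$. The sum is therefore $O(\delta)$ in $C^2([\frac12,2]\times[-2,2])$. By monotonicity and the implicit function theorem, the equation has a unique solution $\lambda(x)\in[\frac12,2]$, and $\lambda=1+O(\delta)$ in $C^1$. Put
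\[
\Xi(x)=K(\lambda(x)e^{i\vartheta})=(\lambda+\lambda^{-1})\frac x2+\sum_{k\ge2}\kappa_{k+1}\lambda^k\cos k\vartheta .
\]
Then $\lambda=1+\lambda_1+O(\beta\delta)$ and $\Xi=x+\Xi_1+O(\beta\delta)$ in $C^1[-2,2]$, where
\[
\lambda_1=-\tfrac12(\kappa_3U_1+\kappa_4U_2),\qquad\Xi_1=\kappa_3\cos2\vartheta+\kappa_4\cos3\vartheta .
\]
In particular $\Xi$ is increasing. For a polynomial $P$, substitute $z=K(w)$ in $\int P\,d\mu=\frac1{2\pi i}\oint PG\,dz$. The new integrand is holomorphic in $0<|w|<4$, so we may integrate over the curve $\lambda e^{i\vartheta}$, $-\pi\le\vartheta\le\pi$:
\[
\int P\,d\mu=-\frac1{2\pi i}\oint P(K(w))\,wK'(w)\,dw=\int P(\Xi)\,\lambda\,\Xi'\,d\sigma .
\]
Thus $\mu$ is carried by $\Xi([-2,2])$, where it has density $g(\Xi(x))=\lambda(x)\gamma(x)$. Using $\gamma=\sin\vartheta/\pi$, one checks that
\begin{equation}\label{edgeworth}
\lambda_1\gamma-\Xi_1\gamma'=\frac{\kappa_3\cos3\vartheta+\kappa_4\cos4\vartheta}{2\pi\sin\vartheta}=-(Q\gamma)' .
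\end{equation}

\emph{The first three distances.} Choose an absolute constant $C_0$ with $|\Xi(x)-x|\le C_0\delta/2$. For $|s|\le2-C_0\delta$, we have $\Xi^{-1}(s)=s-\Xi_1(s)+O(\beta\delta)$. Taylor's formula and \eqref{edgeworth} give
\[
(g-\gamma+(Q\gamma)')(s)=O\big(\beta\delta(2-|s|)^{-1/2}+\delta^2(2-|s|)^{-3/2}\big).
\]
Outside this interval, each of $g$, $\gamma$ and $|(Q\gamma)'|$ has integral $O(\delta^{3/2})$. Since $\delta^{1/2}=O(\beta)$, the function $g-\gamma+(Q\gamma)'$ has $L^1$ norm $O(\beta\delta)$. This proves the formulas for $\TV$ and $\Kol$. The same function is supported in $[-3,3]$, and its moments of order zero and one vanish. So its Fourier transform is $O(\beta\delta t^2)$, which proves the formula for $\dC$.

\emph{Wasserstein distances.} For $|x|<2$, define $\tilde x$ by $\sigma([-2,\tilde x])=\mu((-\infty,\Xi(x)])$. The increasing map that transports $\sigma$ to $\mu$ sends $\tilde x$ to $\Xi(x)$, and
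\begin{equation}\label{transport}
\int_x^{\tilde x}\gamma=\int_{-2}^x(\lambda\Xi'-1)\,d\sigma=-\int_x^2(\lambda\Xi'-1)\,d\sigma .
\end{equation}
The shorter of $[-2,x]$ and $[x,2]$ has $\sigma$-measure $\asymp\gamma(x)^3$, so \eqref{transport} is $O(\delta\gamma(x)^3)$. As $\gamma^2$ is Lipschitz, it follows that $\tilde x-x=O(\delta\gamma(x)^2)$ and that the left side equals $(\tilde x-x)\gamma(x)(1+O(\delta))$. By \eqref{edgeworth}, $(\lambda_1+\Xi_1')\gamma=((\Xi_1-Q)\gamma)'$. Hence \eqref{transport} also equals $(\Xi_1-Q)(x)\gamma(x)+O(\beta\delta\gamma(x)^3)$. We conclude that, uniformly in $x$,
\[
\Xi(x)-\tilde x=Q(x)+O(\beta\delta)=Q(\tilde x)+O(\beta\delta).
\]
This proves the formula for $W_p$.

Each main term is a norm of $(\kappa_3,\kappa_4)\in\R^2$, and the $L^p(\sigma)$ norms lie between those for $p=1$ and $p=\infty$. The last assertion follows after decreasing $\beta_0$.
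\end{proof}

\begin{corollary}\label{twosided}
For each $n\ge2$ there are constants $c_n,C_n'>0$ such that, for every $F$ as in Theorem~\ref{main} and every distance $d$ in Theorem~\ref{exact},
\[
c_n(|\kappa_3|+\kappa_4)\le d(F,S)\le C_n'(|\kappa_3|+\kappa_4).
\]
\end{corollary}

\begin{proof}
Both laws are carried by $[-n-1,n+1]$. For the lower bound, integrate against $\mu-\sigma$ smooth compactly supported functions that equal $x^3$ and $x^4$ on this interval. The upper bound follows from Theorem~\ref{exact} if $\beta\le\beta_0$. Otherwise $\kappa_4\ge\beta_0^4n^{-3}$, while $d(F,S)\le2n+2$.
\end{proof}

\begin{remark}\label{sharp}\hfill
\begin{enumerate}[1.]
\item The exponent $1/2$ in Theorem~\ref{main} is optimal for each even $n$, by Theorem~\ref{breuer} below.

\item Let $n\ge11$ be odd and $m=n^4$. For $0<\tau<1$, put
\[
Y=\frac1{\sqrt m}\sum_{i=2}^{m+1}U_n(s_i),\qquad F=\sqrt{1-\tau^2}\,Y+\tau U_n(s_1).
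\]
Since $U_n(s_i)=I_n(h_i^{\otimes n})$, we have $\kappa_3=0$ and $\kappa_4=(n-1)(\tau^4+(1-\tau^2)^2/m)$. By \eqref{Fk}, $\norm Y\le2+(n-1)m^{-1/4}\le3$.

Take $\tau=10/(n+1)$, so that $\kappa_4\asymp n^{-3}$. Let $P$ be the spectral projection of $s_1$ for $[2\cos\frac\pi{2n+2},2]$. Then $\varphi(P)\asymp n^{-3}$, and $\tau U_n\ge20/\pi>6$ on this interval. Thus $PFP\ge3P$, so the ranges of $P$ and $1_{(-\infty,3)}(F)$ meet only at zero. By traciality, $\mu([3,\infty))\ge\varphi(P)$. Hence
\[
W_p(F,S)\ge c\,\kappa_4^{1/p}.
\]
So no bound $W_p\le C\sqrt{\kappa_4}$ holds uniformly in $n$ when $p>2$. The case $p=2$ shows that the last assertion of Theorem~\ref{exact} fails if $\beta_0$ is a large constant, and that $C_n'$ must depend on $n$.

\item Taking $\tau=n^{-1/4}$ instead, we get $\kappa_4\to1$, whereas $W_2(F,S)\le\norm{F-Y}_2+W_2(Y,S)\to0$. So $c_n$ must depend on $n$ too.

\item We do not know whether $\TV(F,S)\le C(|\kappa_3|+\kappa_4)$ holds with an absolute constant when $n^3\kappa_4$ is large. The numerical constants in Theorem~\ref{main} have not been optimized.
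\end{enumerate}
\end{remark}

\section{Optimal rates in the free Breuer--Major theorem}\label{BM}

Let $(X_k)$ be the unit increments of a free fractional Brownian motion of index $H\in(0,\frac12]$. We can write $X_k=I_1(e_k)$, where the $e_k$ are real, $\ip{e_k,e_l}=c_H(k-l)$ and
\[
c_H(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big).
\]
For $n\ge2$ and $m\ge1$, set
\[
V_{n,m}=\frac1{\sqrt{\nu}}\sum_{k=1}^mU_n(X_k),\qquad\nu=\sum_{k,l=1}^mc_H(k-l)^n .
\]
In this range of $H$, \cite{BC} gives the rate $m^{-1/2}$ in $\dC$, with a constant depending on $n$ and $H$. The next result shows that this rate is exact for even $n$, and that the exact rate for odd $n$ is $m^{-1}$.

\begin{theorem}\label{breuer}
Uniformly in $n$, $m$ and $H\in(0,\frac12]$,
\[
\TV(V_{n,m},S)+W_2(V_{n,m},S)\le C\sqrt{n/m}.
\]
If $m\ge Cn^4$, then every distance $d$ in Theorem~\ref{exact} satisfies
\[
d(V_{n,m},S)\asymp\begin{cases}m^{-1/2}&\text{if $n$ is even},\\ n/m&\text{if $n$ is odd}.\end{cases}
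\]
\end{theorem}

\begin{proof}
We have $V_{n,m}=I_n(f)$ with $f=\nu^{-1/2}\sum_ke_k^{\otimes n}$ and $\norm f=1$. By concavity, $c_H(k)\le0$ for $k\ge1$, and telescoping gives $\sum_{k\ge1}|c_H(k)|\le\frac12$. For $j\ge1$, the Gram matrix $M_j=(c_H(k-l)^j)_{k,l\le m}$ therefore satisfies $\norm{M_j-1}\le2^{1-j}$. In particular $\nu\ge m/2$.

For $1\le j<n$, the $m$ eigenvalues of $M_jM_{n-j}$ lie in $[0,4]$ and add up to $\nu$. Hence
\[
\frac1m\le\norm{f\cont jf}^2=\frac{\Tr\big((M_jM_{n-j})^2\big)}{\nu^2}\le\frac8m ,
\]
and $\kappa_4\asymp n/m$. For odd $n$, $\kappa_3=0$. For even $n$, $\kappa_3=\nu^{-3/2}\Tr(M_{n/2}^3)$. Since $\Tr(M_{n/2}^2)=\nu$ and $0\le M_{n/2}\le2$, this lies between $m^{-1/2}$ and $(8/m)^{1/2}$. Theorems~\ref{main} and~\ref{exact} finish the proof.
\end{proof}

\begin{thebibliography}{KNPS12}

\bibitem[AGZ10]{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni. \emph{An introduction to random matrices}. Cambridge University Press, 2010.

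\bibitem[Aus25]{Aus} T.~Austin. Annealed almost periodic entropy. arXiv:2507.08909.

\bibitem[BC18]{BC} S.~Bourguin and S.~Campese. Free quantitative fourth moment theorems on Wigner space. \emph{Int. Math. Res. Not. IMRN}, 2018. arXiv:1701.05414.

\bibitem[BS98]{BS} P.~Biane and R.~Speicher. Stochastic calculus with respect to free Brownian motion and analysis on Wigner space. \emph{Probab. Theory Related Fields}, 112:373--409, 1998.

\bibitem[BV95]{BV} H.~Bercovici and D.~Voiculescu. Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables. \emph{Probab. Theory Related Fields}, 103:215--222, 1995.

\bibitem[C\'eb21]{Ceb} G.~C\'ebron. A quantitative fourth moment theorem in free probability theory. \emph{Adv. Math.}, 380, 2021. arXiv:1803.09669.

\bibitem[CG13]{CG} G.~P. Chistyakov and F.~G\"otze. Asymptotic expansions in the CLT in free probability. \emph{Probab. Theory Related Fields}, 157:107--156, 2013.

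\bibitem[CL26]{CL} Z.~Chen and X.-D. Li. Fourth-moment theorems for sums of multiple Wigner integrals. arXiv:2611.11415.

\bibitem[CS16]{CS} I.~Charlesworth and D.~Shlyakhtenko. Free entropy dimension and regularity of non-commutative polynomials. \emph{J. Funct. Anal.}, 271:2274--2292, 2016.

\bibitem[Die22]{Diez} C.-P. Diez. Free Malliavin--Stein--Dirichlet method: multidimensional semicircular approximations and chaos of a quantum Markov operator. arXiv:2211.07595.

\bibitem[Doo59]{Doob} J.~L. Doob. A relativized Fatou theorem. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 45:215--222, 1959.

\bibitem[GNR16]{GNR} F.~Gamboa, J.~Nagel and A.~Rouault. Sum rules via large deviations. \emph{J. Funct. Anal.}, 270:509--559, 2016.

\bibitem[KNPS12]{KNPS} T.~Kemp, I.~Nourdin, G.~Peccati and R.~Speicher. Wigner chaos and the fourth moment. \emph{Ann. Probab.}, 40:1577--1635, 2012.

\bibitem[KS03]{KS} R.~Killip and B.~Simon. Sum rules for Jacobi matrices and their applications to spectral theory. \emph{Ann. of Math.}, 158:253--321, 2003.

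\bibitem[Mai15]{Mai} T.~Mai. Regularity of distributions of Wigner integrals. Preprint, 2015.

\bibitem[NP09]{NP09} I.~Nourdin and G.~Peccati. Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields}, 145:75--118, 2009.

\bibitem[NP15]{NP15} I.~Nourdin and G.~Peccati. The optimal fourth moment theorem. \emph{Proc. Amer. Math. Soc.}, 143:3123--3133, 2015.

\end{thebibliography}

\end{document}
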